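\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Exponent for Sets in Almost General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ points in $\R^d$ have no $d+s$ on a hyperplane. How many of them can we select in general position? A greedy choice gives about $n^{1/d}$, whereas the published constructions stop at $n^{1/2+o(1)}$, however large the constants $d$ and $s$ are. For $d\geq3$ and $2\leq s\leq d+1$ we construct sets for which the answer is at most $n^{1/s+1/(d-1)+o(1)}$. Hence for $s\geq d+1$ the true exponent has order $1/d$. We also prove a converse. For sets whose minimal affine dependencies use $n^{o(1)}$ different coefficient vectors, the exponent $1/s+1/d$ is optimal up to a factor $1+O(s^{-1/2})$. In the classical case $s=2$, such sets contain $n^{1/3-o(1)}$ points in general position, whatever the dimension.
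\end{abstract}

\section{Introduction}
A subset of $\R^d$ is \emph{in general position} if no hyperplane contains $d+1$ of its points. For an integer $s\geq2$, we say that it is \emph{in $s$-almost general position} if no hyperplane contains $d+s$ of its points. Let $\alpha(P)$ be the largest size of a subset of $P$ in general position, and let $\alpha_s(n,d)$ be the minimum of $\alpha(P)$ over all $n$-point sets $P\subset\R^d$ in $s$-almost general position. We write $\alpha(n,d)$ for $\alpha_2(n,d)$.

The problem of estimating $\alpha(n,2)$ is due to Erd\H{o}s~\cite{Erdos}. F\"uredi~\cite{Furedi} showed that it lies between $\Omega(\sqrt{n\log n})$ and $o(n)$, and Balogh and Solymosi~\cite{BS} lowered the upper bound to $n^{5/6+o(1)}$. In higher dimensions, Cardinal, T\'oth and Wood~\cite{CTW} proved that $\alpha(n,3)=o(n)$ and $\alpha(n,d)=\Omega((n\log n)^{1/d})$. Mili\'cevi\'c~\cite{Mil} proved that $\alpha(n,d)=o(n)$ for every $d$, and asked how the answer changes with the dimension. Suk and Zeng~\cite{SZ} obtained $\alpha(n,d)\leq n^{1/2+O(1/d)}$ for $d\geq3$. They also introduced the parameter $s$, and showed that
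\[\Omega(n^{1/d})\leq\alpha_s(n,d)\leq n^{1/2+o(1)}\]
for $d\geq3$, the upper bound holding when $s$ is large enough. These estimates leave open whether the exponent tends to zero. Our first theorem shows that it does, as soon as both $d$ and $s$ grow.

\begin{theorem}\label{upper}
Let $d\geq3$ and $2\leq s\leq d+1$, and let $d'$ be the largest odd integer not exceeding $d$. Then
\[\alpha_s(n,d)\leq n^{\frac{d+s-1}{sd'}+o(1)}\leq n^{\frac1s+\frac1{d-1}+o(1)}.\]
Consequently, for every fixed $s\geq d+1$,
\[\Omega(n^{1/d})\leq\alpha_s(n,d)\leq n^{2d/(d^2-1)+o(1)}.\]
\end{theorem}

For $s=2$ this is the bound of Suk and Zeng. Allowing one more point on a hyperplane already takes the exponent to $7/15$ when $d=5$, and to $1/3+O(1/d)$ in general. The theorem also shows that $\alpha_s(n,d_2)=o(\alpha_s(n,d_1))$ whenever $s$ and $d_2-1$ both exceed $2d_1$.

Our second theorem explains the term $1/s$. A \emph{circuit} is a minimal affinely dependent set of at most $d+1$ points. The coefficients of its affine dependency, taken up to scaling and permutation, form its \emph{type}. Let $K(P)$ be the number of types of circuits in $P$, with $K(P)=1$ if there are no circuits.

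\begin{theorem}\label{lower}
For $d,s\geq2$ there is $c>0$ such that every $n$-point set $P\subset\R^d$ in $s$-almost general position satisfies the following.
\begin{description}
\item[(i)] $\alpha(P)\geq c\left(n^{\lceil d/(s+1)\rceil}/K(P)\right)^{1/d}$.
\item[(ii)] If $s\leq d+1$, then $\alpha(P)\geq c\,K(P)^{-1/2}\,n^{\left(1-\frac4{\sqrt s}\right)\left(\frac1s+\frac1d\right)}$.
\end{description}
\end{theorem}

For example, suppose that $P$ has no $d+2$ points on a hyperplane, and that its circuits have dependencies with integer coefficients of absolute value at most $L$. Then $K(P)=O(L^d)$, so $\alpha(P)=\Omega(n^{1/3}/L)$. Unlike in the greedy bound, the exponent does not depend on $d$.

The sets in Theorem~\ref{upper} can be chosen with $K(P)\leq n^\epsilon$ for any given $\epsilon>0$. The same is true of the constructions in~\cite{CTW,Mil,SZ}. For this class of sets the two theorems determine the exponent asymptotically. Let $e(d,s)$ be the infimum of all $e$ with the following property: for each $\epsilon>0$ there are arbitrarily large sets $P\subset\R^d$ in $s$-almost general position with $K(P)\leq|P|^\epsilon$ and $\alpha(P)\leq|P|^{e+\epsilon}$.

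\begin{corollary}\label{exponent}
For $d\geq3$ and $2\leq s\leq d+1$ we have
\[\max\left\{\frac1{s+1},\ \left(1-\frac4{\sqrt s}\right)\left(\frac1s+\frac1d\right)\right\}\leq e(d,s)\leq\frac1s+\frac1{d-1}.\]
\end{corollary}

We do not determine $\alpha(n,d)$ itself. For $s=2$ we have no new upper bound, and Theorem~\ref{lower} improves on the known lower bound only when $K(P)$ is not too large. Its proof works over every field, and our last theorem shows that no such proof can dispense with $K(P)$.

\begin{theorem}\label{chartwo}
Let $d\geq3$ be odd and let $n$ be a power of $2$. There are $n$ points in $\mathbb{F}_n^d$, with no $d+2$ on a hyperplane, whose subsets in general position have size at most $(d+1)^2n^{2/(d+1)}$.
\end{theorem}

\subsection{Organization of the paper}
Section 2 explains where the exponent $1/s+1/d$ comes from. Section 3 collects the facts we need about circuits and projections. The construction is given in Section 4, and the lower bounds are proved in Section 5, where the main tool is Lemma~\ref{fibres}. Section 6 treats characteristic two. Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and $s$ and may change from line to line.

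\section{Motivation and the outline of the proof}
Following F\"uredi~\cite{Furedi}, we build our sets in a grid of high dimension and then project them generically to $\R^d$. Let the grid have $M$ points, and suppose for simplicity that $d=2h-1$. A set in general position has no non-trivial solution to
\begin{equation}\label{bh}x_1+\dots+x_h=y_1+\dots+y_h.\end{equation}
It therefore has $O(M^{1/h})$ points, as Lefmann~\cite{Lef} observed. Chen, Ge and Shu~\cite{CGS} have recently combined bounds of this kind with a projection of the whole grid to estimate Hadwiger--Debrunner numbers. The whole grid has unboundedly many points on a hyperplane, so we pass to a random subset, as in~\cite{BS,SZ}.

The chance that $d+s$ random grid points lie on a $(d-1)$-flat is about $M^{-s}$. Thus we can keep about $n=M^{s/(d+s-1)}$ points. Lefmann's bound now gives an exponent of order $1/s+1/d$. We gain a further factor of almost two from a theorem of Dellamonica, Kohayakawa, Lee, R\"odl and Samotij~\cite{DKLRS}, which replaces $M^{1/h}$ by $M^{1/d+o(1)}$ inside a sparse random set.

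For the converse, suppose that $P$ contains $s+1$ disjoint $j$-sets with the same sum. These $(s+1)j$ points satisfy $s$ independent affine relations, which is forbidden if $(s+1)j\leq d+s$. So a sum of about $d/(s+1)$ points determines its terms, up to a bounded number of choices. Hence each linear equation has few solutions in $P$. If only a few equations occur, a large random subset of $P$ avoids nearly all their solutions. This gives Theorem~\ref{lower}(i).

That argument loses up to a factor of two in the exponent because $j$ must be an integer. To recover the loss, we use $a$ overlapping sums of $b$ points, arranged so that they behave like a single sum of length $b/a$. The arrangement is modelled on the balanced rooted trees of Bukh and Conlon~\cite{BC}. An equation with many solutions forces each of these $a$ sums to concentrate on few values, and this gives part (ii).

\section{Definition and basic properties of circuits}
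An \emph{affine relation} on a finite set $S\subset\R^D$ is a vector $(\lambda_x)_{x\in S}$ such that $\sum\lambda_x=0$ and $\sum\lambda_xx=0$. The relations form a vector space, whose dimension
\[\nu(S)=|S|-1-\dim\operatorname{aff}S\]
is the \emph{nullity} of $S$. Nullity cannot decrease when points are added. We use the words circuit and type in every $\R^D$, always with the restriction that a circuit has at most $d+1$ points. A circuit has at least three points and nullity one, and its non-zero relations have no zero coefficient.

\begin{observation}\label{nullity}
Let $P\subset\R^d$.
\begin{description}
\item[(i)] If $P$ is in $s$-almost general position and $|P|\geq d+s$, then $\nu(S)<s$ for every $S\subset P$ with $|S|\leq d+s$.
\item[(ii)] If $P$ contains no circuit, then it is in general position. The converse holds when $|P|\geq d+1$.
\end{description}
\end{observation}

\begin{proof}
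For $i\geq1$, a set of exactly $d+i$ points lies on a hyperplane if and only if its nullity is at least $i$. Apply this with $i=s$ and with $i=1$, enlarging smaller sets to the required size.
\end{proof}

\begin{lemma}\label{projection}
Let $D\geq d$, and suppose that $X\subset\{0,\dots,m-1\}^D$ has no $d+s$ points on a $(d-1)$-flat. Then there is a linear map $f:\R^D\to\R^d$, injective on $X$, such that $f(X)$ is in $s$-almost general position and $K(f(X))\leq dm^{d^2}$.
\end{lemma}

\begin{proof}
For each affinely independent $S\subset X$ with $|S|\leq d+1$, the linear maps that make $S$ dependent form a proper algebraic subset of the space of all linear maps. Choose $f$ outside the union of these subsets. Then $f$ is injective on $X$. Any $d+s$ points of $X$ include $d+1$ independent ones, so their images do not lie on a hyperplane.

The preimage of a circuit of $f(X)$ is dependent by the choice of $f$, and its proper subsets are independent. So it is a circuit of $X$, and it has the same type. Consider a circuit of $X$ with $r$ points. Its relations form the kernel of a matrix of rank $r-1$, which has one row of ones and $D$ rows from $\{0,\dots,m-1\}^r$. The kernel is determined by the row of ones and $r-2$ other rows. Hence there are at most $m^{r(r-2)}\leq m^{d^2}$ types for each $r$ with $3\leq r\leq d+1$.
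\end{proof}

The bound on $K$ does not depend on $D$. This is why the earlier constructions have few types. Those of~\cite{CTW,SZ} are projections of subsets of grids whose side is bounded, or is an arbitrarily small power of $n$. Those of~\cite{Mil} are projections of vectors of monomials, which lie in a grid of bounded side.

\section{Random subsets of grids and the resulting upper bound}
A set of integers is a \emph{$B_h$-set} if, in every solution to~(\ref{bh}) from the set, the $y_i$ are a permutation of the $x_i$. We use the following result.

\begin{theorem}[Dellamonica, Kohayakawa, Lee, R\"odl and Samotij~\cite{DKLRS}]\label{dklrs}
Fix $h\geq2$ and $\eta>0$. Let $R$ be a uniformly random subset of $[M]$ of a given size not exceeding $M^{h/(2h-1)}$. With probability tending to $1$ as $M\to\infty$, every $B_h$-set contained in $R$ has size at most $M^{1/(2h-1)+\eta}$.
\end{theorem}

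In~\cite{DKLRS} the largest $B_h$-subset of a random set is determined for all sizes of that set. We need only the upper bound at size $\lfloor M^{h/(2h-1)}\rfloor$, since smaller sizes follow by monotonicity.

\begin{proposition}\label{construction}
Let $d,s,d'$ be as in Theorem~\ref{upper}, and let $\epsilon>0$. For every sufficiently large $n$ there is an $n$-point set $P\subset\R^d$ in $s$-almost general position with
\[K(P)\leq n^\epsilon\qquad\text{and}\qquad\alpha(P)\leq n^{\frac{d+s-1}{sd'}+\epsilon}.\]
\end{proposition}

\begin{proof}
Write $d'=2h-1$ and $\gamma=s/(d+s-1)$. Fix a large integer $D>d$ and a small $\eta>0$, and set
\[m=\left\lceil n^{1/(\gamma(D-d))}\right\rceil,\qquad Q=\{0,\dots,m-1\}^D,\qquad M=m^D.\]
For large $n$ we have $M^\gamma\geq n^{D/(D-d)}\geq2n$. Since $s\leq d+1$, we also have $\gamma\leq\frac{d+1}{2d}\leq\frac h{2h-1}$. Therefore
\begin{equation}\label{size}2n\leq M^{h/(2h-1)}.\end{equation}
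Let $R$ be a uniformly random subset of $Q$ of size $2n$.

\medskip
\emph{Few $(d+s)$-subsets of $R$ lie on a $(d-1)$-flat.} Call a set of $d+s$ points \emph{bad} if it lies on such a flat. A bad set is contained in the affine hull of $d$ of its points. This hull has at most $m^{d-1}$ points of $Q$, because it projects injectively onto some $d-1$ coordinates. So $Q$ has at most $M^dm^{(d-1)s}$ bad subsets. The expected number of them inside $R$ is at most
\[M^dm^{(d-1)s}\left(\frac{2n}M\right)^{d+s}=\frac{(2n)^{d+s}}{m^{(D-d)s}\,m^s}\leq\frac{2^{d+s}n}{m^s}=o(n).\]
With probability tending to $1$, then, $R$ has at most $n$ bad subsets.

\medskip
\emph{Large subsets of $R$ contain a circuit.} Define a bijection $\phi:Q\to[M]$ by $\phi(x)=1+\sum_ix_im^{i-1}$. By~(\ref{size}) and Theorem~\ref{dklrs}, with probability tending to $1$ every $B_h$-set in $\phi(R)$ has size at most $M^{1/d'+\eta}$. Fix an $R$ that has both properties.

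Split $Q$ into at most $h^D$ boxes according to the values $\lfloor hx_i/m\rfloor$. Suppose that $A\subset R$ lies in one box and contains no circuit. We claim that $\phi(A)$ is a $B_h$-set. Let $x^1,\dots,x^h,y^1,\dots,y^h\in A$ satisfy $\sum_l\phi(x^l)=\sum_l\phi(y^l)$, and put $z=\sum_l(x^l-y^l)$. Then $|z_i|<m$ for all $i$, and $\sum_iz_im^{i-1}=0$. The first non-zero coordinate of $z$ would have to be divisible by $m$, so $z=0$. This is an affine relation on at most $2h\leq d+1$ points of $A$, so all its coefficients vanish. Hence the $y^l$ are a permutation of the $x^l$, as claimed. It follows that every subset of $R$ without a circuit has size at most $h^DM^{1/d'+\eta}$.

\medskip
Now delete a point from each bad subset of $R$, and discard further points until a set $X$ of exactly $n$ points remains. Let $P=f(X)$, with $f$ given by Lemma~\ref{projection}. Linear maps preserve affine relations, so Observation~\ref{nullity}(ii) gives
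\[\alpha(P)\leq\max\{d,\ h^DM^{1/d'+\eta}\}.\]
Finally, $K(P)\leq dm^{d^2}$ and $M\leq2^Dn^{D/(\gamma(D-d))}$. Both required bounds follow when $D$ is large enough and $\eta$ is small enough in terms of $d$, $s$ and $\epsilon$.
\end{proof}

This proves the first assertion of Theorem~\ref{upper}. The second follows from it and from the greedy bound quoted in the introduction, since $\alpha_s(n,d)\leq\alpha_{d+1}(n,d)$ for $s\geq d+1$.

\section{Proof of the lower bounds}
In this section $P\subset\R^d$ is an $n$-point set in $s$-almost general position. By decreasing $c$ in Theorem~\ref{lower}, we may assume that $n\geq2(d+s)$. We write $P^{(r)}$ for the set of $r$-tuples of distinct points of $P$. We begin with the system of overlapping sums described in Section 2.

\begin{lemma}\label{intervals}
For integers $1\leq a\leq b$ there are sets $I_1,\dots,I_a\subset[b]$ with the following property. For every $J\subset[b]$, the indicator vectors of $I_1\cap J,\dots,I_a\cap J$ span a space of dimension at least $a|J|/b$.
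\end{lemma}

\begin{proof}
Put $i\in I_l$ when the open intervals $U_i=(\frac{i-1}b,\frac ib)$ and $(\frac{l-1}a,\frac la)$ meet. Consider the $a\times b$ matrix whose rows are the indicator vectors of the $I_l$. As $b\geq a$, each column is either a unit vector $e_l$ or a sum $e_l+e_{l+1}$. The column $e_l+e_{l+1}$ occurs at most once, since it requires $l/a\in U_i$. We must show that the columns indexed by $J$ have rank at least $a|J|/b$.

Form a graph on $[a]$ by joining $l$ to $l+1$ when $e_l+e_{l+1}$ is one of these columns. Each column indexed by $J$ is supported on one component, so we may treat the components separately. Suppose that a component has $v$ vertices and supports $u$ of the columns. The corresponding intervals $U_i$ are disjoint and lie in an interval of length $v/a$, so $u\leq vb/a$. If one of the $u$ columns is a unit vector, their rank is $v\geq ua/b$. Otherwise they are the edges of a path, and their rank is $u\geq ua/b$. Summing over the components finishes the proof.
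\end{proof}

Call a pair of integers $(a,b)$ \emph{admissible} if
\[1\leq a\leq b\qquad\text{and}\qquad(s+2a-1)b\leq a(d+s).\]
This forces $b\leq d+s$, so constants that depend on $a$ and $b$ are bounded in terms of $d$ and $s$.

\begin{lemma}\label{fibres}
Let $(a,b)$ be admissible, and let $I_1,\dots,I_a$ be given by Lemma~\ref{intervals}. Let $1\leq q\leq b$, and let $\lambda_1,\dots,\lambda_q$ be non-zero reals. For $x\in P^{(q)}$ put
\[\sigma_l(x)=\sum_{i\in I_l\cap[q]}\lambda_ix_i.\]
Then every fibre of the map $x\mapsto(\sigma_1(x),\dots,\sigma_a(x))$ has size at most $C$.
\end{lemma}

\begin{proof}
Identify a tuple $x$ with the $q$-element set $\{(i,x_i):i\in[q]\}$. By the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, a fibre of sufficiently large constant size contains a sunflower with $(s+1)(q^2+1)$ members. This means that there is a non-empty $J\subset[q]$ such that these tuples agree in every position outside $J$, and are pairwise different in every position in $J$.

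Say that two members $x,x'$ \emph{clash} if $x_i=x'_{i'}$ for some $i,i'\in J$. Given $x$, $i$ and $i'$, at most one member $x'$ satisfies this equality. So each member clashes with at most $q^2$ others, and we can greedily pick members $x^0,\dots,x^s$ with no clashes. The points $x^p_i$, for $0\leq p\leq s$ and $i\in J$, are then all distinct.

Let $W\subset\R^J$ be the span of the indicator vectors of the sets $I_l\cap J$, and let $\rho=\dim W$. By Lemma~\ref{intervals} we have $1\leq\rho\leq a$ and $|J|\leq\rho b/a$. Put $t=\lceil s/\rho\rceil\leq s$ and
\[S=\{x^p_i:0\leq p\leq t,\ i\in J\}.\]
By admissibility,
\[|S|=(t+1)|J|\leq\frac{s+2\rho-1}\rho\cdot\frac{\rho b}a\leq d+s.\]
Our tuples lie in one fibre and agree outside $J$. So for any $w^1,\dots,w^t\in W$ we have
\[\sum_{p=1}^t\sum_{i\in J}w^p_i\lambda_i(x^p_i-x^0_i)=0.\]
This is an affine relation on $S$. For $p\geq1$ the coefficient of $x^p_i$ is $w^p_i\lambda_i$, so the relation determines $w^1,\dots,w^t$. Hence $\nu(S)\geq t\rho\geq s$, which contradicts Observation~\ref{nullity}(i).
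\end{proof}

We can now count the solutions of a linear equation in $P$. The constants below do not depend on its coefficients.

\begin{proposition}\label{count}
Let $1\leq r\leq d+1$ and let $\lambda_1,\dots,\lambda_r$ be non-zero reals. Let $N$ be the number of $x\in P^{(r)}$ with $\sum_i\lambda_ix_i=0$.
\begin{description}
\item[(i)] If $r\geq j=\lceil d/(s+1)\rceil$, then $N\leq Cn^{r-j}$.
\item[(ii)] If $(a,b)$ is admissible, then $N\leq Cn^{r-\min\{r,b\}/(a+1)}$.
\end{description}
\end{proposition}

\begin{proof}
\emph{Part (i).} Since $(s+1)j\leq d+s$, the pair $(1,j)$ is admissible. For this pair $I_1=[j]$. The last $r-j$ entries of a solution determine $\sum_{i\leq j}\lambda_ix_i$. By Lemma~\ref{fibres}, this leaves at most $C$ choices for the first $j$ entries.

\medskip
\emph{Part (ii).} We may assume that $N>0$, and write $N=n^r/\Delta$. Put $q=\min\{r,b\}$ and $I'_l=I_l\cap[q]$, and define $\sigma_l$ as in Lemma~\ref{fibres}. Call $y\in\R^d$ \emph{$l$-popular} if at least $n^{|I'_l|}/(2a\Delta)$ tuples in $P^{I'_l}$ satisfy $\sum_{i\in I'_l}\lambda_ix_i=y$. For each $l$ there are at most $2a\Delta$ such values.

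In a solution $x$, the entries outside $I'_l$ determine $\sigma_l(x)$. So the number of solutions for which $\sigma_l(x)$ is not $l$-popular is at most
\[n^{r-|I'_l|}\cdot\frac{n^{|I'_l|}}{2a\Delta}=\frac N{2a}.\]
It follows that at least $N/2$ solutions have $\sigma_l(x)$ $l$-popular for every $l$. By Lemma~\ref{fibres}, such a solution is determined up to $C$ choices by its last $r-q$ entries and by these $a$ popular values. Therefore
\[\frac{n^r}{2\Delta}\leq Cn^{r-q}(2a\Delta)^a,\]
which gives $\Delta\geq cn^{q/(a+1)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Write $K=K(P)$. The number of circuits of size $r$ is at most $K$ times the relevant bound in Proposition~\ref{count}. In both parts we keep points independently with probability $t/n$, for a suitable $t\leq n$, and then remove one point from each surviving circuit. By Observation~\ref{nullity}(ii), the remaining set is in general position.

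\medskip
\emph{Part (i).} Let $j=\lceil d/(s+1)\rceil$. The set $P$ cannot contain $s$ disjoint circuits of size at most $j$, since their union would have at most $d+s$ points and nullity at least $s$. We may therefore destroy all circuits of size at most $j$ by first deleting at most $d+s\leq n/2$ points.

Take $t=\delta(n^j/K)^{1/d}$ for a small constant $\delta>0$. If $t<1$ there is nothing to prove. Otherwise the expected number of points kept is at least $t/2$, and the expected number of surviving circuits is at most
\[\sum_{r=j+1}^{d+1}CKn^{r-j}\left(\frac tn\right)^r\leq CKn^{-j}t^{d+1}=C\delta^dt.\]
For small $\delta$ this is at most $t/4$, so $\alpha(P)\geq t/4$.

\medskip
\emph{Part (ii).} The claim is trivial for $s\leq16$, so assume that $s>16$. Set
\[a=\lfloor\sqrt s\rfloor,\qquad b=\left\lfloor\frac{a(d+s)}{s+2a-1}\right\rfloor,\qquad\beta=\frac b{(a+1)d}.\]
As $2a-1\leq s-1\leq d$, we have $b\geq a$, and so $(a,b)$ is admissible. Also $b\leq(d+s)/\sqrt s\leq(2d+1)/4\leq d$. It follows that $\beta\leq1$, and that
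\[(r-1)\beta\leq\frac{\min\{r,b\}}{a+1}\qquad\text{for }3\leq r\leq d+1.\]
Take $t=\delta K^{-1/2}n^\beta$. The expected number of surviving circuits is at most
\[\sum_{r=3}^{d+1}CKt^rn^{-(r-1)\beta}=Ct\sum_{r=3}^{d+1}K\left(\frac\delta{\sqrt K}\right)^{r-1}\leq C\delta^2t.\]
For small $\delta$ we conclude that $\alpha(P)\geq t/2$.

It remains to estimate $\beta$. Put $u=(d+s)/s\geq1$. Since $a^2\leq s$,
\[b\geq au\left(1-\frac{2a}s\right)-1\geq u(a-3).\]
Therefore
\[\beta\geq\frac ud\left(1-\frac4{a+1}\right)\geq\left(\frac1s+\frac1d\right)\left(1-\frac4{\sqrt s}\right).\qedhere\]
\end{proof}

Corollary~\ref{exponent} follows from Proposition~\ref{construction} and Theorem~\ref{lower} on letting $\epsilon$ tend to zero.

\section{Better bounds in characteristic two}
In characteristic two, the equation $t_1+\dots+t_{2h}=0$ is both symmetric and translation invariant. This lets us use a curve of degree $d+1$, on which almost general position holds automatically. The counting step below is the H\"older argument of Ruzsa~\cite{Ruzsa}; see~\cite{FY} for stronger statements of this kind.

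\begin{proof}[Proof of Theorem~\ref{chartwo}]
Write $d+1=2h$, and take the points
\[(t,t^2,\dots,t^{d-1},t^{d+1}),\qquad t\in\mathbb{F}_n.\]
Hyperplanes correspond to non-constant polynomials of degree at most $d+1$ with no term in $t^d$. So no hyperplane contains $d+2$ of the points. If distinct elements $t_1,\dots,t_{2h}$ have sum zero, then $\prod_i(t-t_i)$ is such a polynomial, and the corresponding points lie on a hyperplane.

Let $A\subset\mathbb{F}_n$ be the set of parameters of a non-empty subset in general position. Let $E_i$ count the $2i$-tuples from $A$ with sum zero. Each tuple counted by $E_h$ has two equal entries, and these cancel. Hence
\[E_h\leq\binom{2h}2|A|E_{h-1}.\]
The additive characters $\chi$ of $\mathbb{F}_n$ are real, and $E_i$ is the average over $\chi$ of $(\sum_{t\in A}\chi(t))^{2i}$. H\"older's inequality gives $E_{h-1}\leq E_h^{1-1/h}$, so $E_h\leq(2h^2|A|)^h$. The trivial character alone gives $E_h\geq|A|^{2h}/n$. Comparing the two bounds, we obtain $|A|\leq2h^2n^{1/h}$.
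\end{proof}

\section{Conclusion}
When $s\geq d+1$, the exponent of $\alpha_s(n,d)$ is now known to within a factor of about two. For the original function $\alpha(n,d)$, Theorem~\ref{lower} restricts what a better construction can look like. A family of sets with $\alpha(P)\leq n^{1/3-\epsilon}$ must have $\Omega(n^{\epsilon d})$ types of circuits. In particular, it cannot come from a generic projection of a grid of side $n^{o(1)}$. Theorem~\ref{chartwo} gives such families in characteristic two, but we do not know whether they exist over the reals.

\begin{question}
Is there an absolute constant $\delta>0$ such that $\alpha(n,d)\geq n^{\delta}$ for every fixed $d$ and all sufficiently large $n$?
\end{question}

Even among sets with few types, Corollary~\ref{exponent} leaves a gap when $s$ is small. For $s=2$ and large $d$, it places the exponent between $1/3$ and $1/2+o(1)$.

\begin{question}
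For fixed $s$, does $e(d,s)$ converge as $d\to\infty$? If so, where in the interval $[1/(s+1),1/s]$ does the limit lie?
\end{question}

\begin{thebibliography}{99}
\bibitem{BS} J. Balogh and J. Solymosi, On the number of points in general position in the plane, \emph{Discrete Analysis} 2018:16.
\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), 1747--1757.
\bibitem{CTW} J. Cardinal, C. D. T\'oth and D. R. Wood, General position subsets and independent hyperplanes in $d$-space, arXiv:1410.3637.
\bibitem{CGS} W. Chen, G. Ge and Y. Shu, Hadwiger--Debrunner numbers from rainbow Tur\'an numbers and beyond, arXiv:2611.19281.
\bibitem{DKLRS} D. Dellamonica Jr., Y. Kohayakawa, S. J. Lee, V. R\"odl and W. Samotij, The number of $B_h$-sets of a given cardinality, \emph{Proc. London Math. Soc.} \textbf{116} (2018), 629--669.
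\bibitem{Erdos} P. Erd\H{o}s, On some metric and combinatorial geometric problems, \emph{Discrete Math.} \textbf{60} (1986), 147--153.
\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} \textbf{35} (1960), 85--90.
\bibitem{FY} B. Frederickson and L. Yepremyan, Generic solutions to symmetric linear equations, arXiv:2610.02177.
\bibitem{Furedi} Z. F\"uredi, Maximal independent subsets in Steiner systems and in planar sets, \emph{SIAM J. Discrete Math.} \textbf{4} (1991), 196--199.
\bibitem{Lef} H. Lefmann, No $\ell$ grid-points in spaces of small affine dimension, in \emph{Algorithmic Aspects in Information and Management}, Springer, 2008.
\bibitem{Mil} L. Mili\'cevi\'c, Sets in almost general position, arXiv:1601.07206.
\bibitem{Ruzsa} I. Z. Ruzsa, Solving a linear equation in a set of integers I, \emph{Acta Arith.} \textbf{65} (1993), 259--282.
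\bibitem{SZ} A. Suk and J. Zeng, On higher dimensional point sets in general position, arXiv:2211.15968.
\end{thebibliography}

\end{document}
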